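\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Global energy convexity of intrinsic bi-harmonic maps]{Global energy convexity of intrinsic bi-harmonic maps and applications: general targets in dimensions $m\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurain and Lin proved an energy convexity for intrinsic bi-harmonic maps of small energy from the unit $4$-ball into a sphere, with respect to competitors whose gradient is small in $L^4$. We prove energy convexity for every closed target, on every bounded Lipschitz domain of dimension $m\geq 3$, and with respect to every $W^{2,2}$ competitor with the same boundary data. Thus an intrinsic bi-harmonic map which is small in the scaling invariant Morrey norm is the unique absolute minimizer of the intrinsic bi-energy, although this functional is not coercive. Examples show that the range of dimensions is optimal and that neither part of the smallness hypothesis can be omitted. In dimension four we also obtain, for every closed target and all small $W^{2,2}$ data, a unique global weak solution of the intrinsic bi-harmonic map heat flow, which converges exponentially fast. The main tool is an $\eps$-regularity theorem for the difference of two maps, in which only the tension field of the second map is assumed to be small.
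\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intrinsic bi-harmonic maps}
Throughout, $\cN\subset\R^n$ is a smooth closed submanifold and $\Omega\subset\R^m$, $m\ge3$, is a bounded Lipschitz domain. We write $D=\operatorname{diam}\Omega$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $\Pi\in C_c^\infty(\R^n,\R^n)$ which agrees near $\cN$ with the nearest point projection, and put $P=\Pi'$ and $A=\Pi''$. For $y\in\cN$, the map $P(y)$ is the orthogonal projection onto $T_y\cN$. A map $u\in W^{2,2}(\Omega,\cN)$ is bounded, so $\nabla u\in L^4$. Its \emph{tension field} and its \emph{intrinsic bi-energy} are
\begin{equation}\label{tau}
\tau(u)=P(u)\Delta u=\Delta u-A(u)(\nabla u,\nabla u),\qquad I(u)=\frac12\int_\Omega|\tau(u)|^2\,dx .
\end{equation}
The maps with the same Dirichlet and Neumann data as $u$ form the class
\[
\cA(u)=\{v\in W^{2,2}(\Omega,\cN):\ v-u\in W_0^{2,2}(\Omega,\R^n)\}.
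\]
The linearization of $\tau$ at $u$ is
$L_u\phi=\Delta\phi-2A(u)(\nabla u,\nabla\phi)-A'(u)[\phi](\nabla u,\nabla u)$. With $\cL_u\xi=P(u)L_u(P(u)\xi)$ we have
\begin{equation}\label{first}
\frac{d}{ds}\Big|_{s=0}I(\Pi(u+s\xi))=\int_\Omega\langle\tau(u),\cL_u\xi\rangle\,dx,\qquad \xi\in C_c^\infty(\Omega,\R^n).
\end{equation}
The map $u$ is \emph{weakly intrinsic bi-harmonic} if \eqref{first} vanishes for all $\xi$. For smooth maps this is Jiang's equation \cite{J}
\begin{equation}\label{jiang}
\Delta^u\tau(u)+\operatorname{tr}R^{\cN}(\tau(u),\nabla u)\nabla u=0,
\end{equation}
where $\Delta^u$ is the connection Laplacian of $u^*T\cN$. For the regularity theory we refer to Wang \cite{W1,W2}, Lamm--Rivi\`ere \cite{LR} and Struwe \cite{S}. Unlike the extrinsic bi-energy $\int|\Delta u|^2$, the functional $I$ does not control the $W^{2,2}$ norm, so the direct method does not apply to it in this space; see Hornung--Moser \cite{HM} for a relaxation.

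Energy convexity is a quantitative form of uniqueness. It was proved for harmonic maps of small energy on the $2$-disk by Colding--Minicozzi \cite{CM}, see also Lamm--Lin \cite{LaL}, and for extrinsic bi-harmonic maps in dimension four by Hineman--Huang--Wang \cite{HHW}. The intrinsic case is due to Laurain--Lin \cite{LL}. They showed that if $u:B_1\subset\R^4\to\mathbf S^{n-1}$ is weakly intrinsic bi-harmonic, $v\in\cA(u)$, and both $\int|\Delta u|^2$ and $\int|\nabla v|^4$ are small, then
\begin{equation}\label{LLconv}
\frac18\int|\Delta v-\Delta u|^2\le\frac12\int|\tau(v)-\tau(u)|^2\le\int|\tau(v)|^2-\int|\tau(u)|^2 .
\end{equation}
General targets were left to later work. Lin--Zhu \cite{LZ} extended this result to conformal-harmonic maps on locally conformally flat $4$-manifolds, again for spherical targets and small $\int|\nabla v|^4$. Because of the hypothesis on $v$, which has no counterpart in \cite{CM}, these results only show that $u$ is a local minimizer.

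\subsection{The intrinsic bi-harmonic map heat flow}
We say that $u$ \emph{has gradient} $b$ if $b\in L^2(\Omega,\R^n)$ is tangent to $\cN$ along $u$ and \eqref{first} equals $\int\langle b,\xi\rangle$ for all $\xi$. A \emph{weak solution of the intrinsic bi-harmonic map heat flow} with data $u_0\in W^{2,2}(\Omega,\cN)$ is a curve $u\in W^{1,2}_{loc}([0,\infty),L^2)$ such that
\begin{equation}\label{flow}
\left\{\begin{aligned}
&u(t)\text{ has gradient }-u_t(t)\text{ for a.e. }t,\qquad u(0)=u_0,\\
&u(t)\in\cA(u_0)\text{ and }I(u(t))\le I(u_0)\text{ for all }t.
\end{aligned}\right.
\end{equation}
Lamm \cite{La} proved long time existence on closed manifolds of dimension at most four for non-positively curved targets, and Moser \cite{M1} studied the blow-up behavior for general targets. For maps from the $4$-ball into spheres and small smooth data, \cite{LL} gives long time existence, convergence, and an energy convexity after some time $T_1>0$. In the proof given there, the smallness threshold depends on higher norms of $u_0$.

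\subsection{Main results}
Smallness will be measured by means of
\[
q_u=|\tau(u)|+|\nabla u|^2,\qquad
[h]=\sup_{x\in\Omega,\ 0<r\le D}\Big(r^{4-m}\int_{B_r(x)\cap\Omega}|h|^2\Big)^{1/2}.
\]
The quantity $[q_u]$ is intrinsic and scaling invariant. If $m=4$, then $[h]=\|h\|_{L^2(\Omega)}$. If $\cN$ is a unit sphere, then $|\Delta u|\le q_u\le\sqrt2\,|\Delta u|$. So in the setting of \cite{LL}, smallness of $[q_u]$ is exactly the hypothesis made there on $u$.

\begin{thm}\label{THM1}
There exist $\eps_0,C>0$, depending only on $\Omega$ and $\cN$, with the following property. If $u\in W^{2,2}(\Omega,\cN)$ is weakly intrinsic bi-harmonic and $[q_u]\le\eps_0$, then for \emph{every} $v\in\cA(u)$
\begin{equation}\label{conv}
\frac1C\int_\Omega|\nabla v-\nabla u|^2\le\frac12\int_\Omega|\tau(v)-\tau(u)|^2\le\int_\Omega|\tau(v)|^2-\int_\Omega|\tau(u)|^2 .
\end{equation}
More precisely,
\begin{equation}\label{sharp}
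\Big|\int_\Omega\big(|\tau(v)|^2-|\tau(u)|^2-|\tau(v)-\tau(u)|^2\big)\Big|\le C\,[\tau(u)]\int_\Omega|\tau(v)-\tau(u)|^2 .
\end{equation}
\end{thm}

\begin{rem}\label{optimal}
In Appendix \ref{APPB} we show the following for $\cN=\mathbf S^2$.
\begin{enumerate}
\item[(a)] On the left of \eqref{conv}, the $W^{1,2}$ distance cannot be replaced by the $W^{1,p}$ distance for any $p>2$. In particular, the first inequality of \eqref{LLconv} is false for general $v$.
\item[(b)] Smallness of $[\tau(u)]$ alone does not imply \eqref{conv}.
\item[(c)] On the $2$-disk there are intrinsic bi-harmonic maps, arbitrarily close to a constant in $C^\infty$, which do not minimize $I$.
\item[(d)] On the $4$-ball there are intrinsic bi-harmonic maps with arbitrarily small $\int|\nabla u|^4$ which do not minimize $I$.
\end{enumerate}
\end{rem}

By (a), control of the $W^{2,2}$ distance needs some condition on $v$. Either $\tau(v)$ or $\nabla v$ may be assumed small, and in the second case no smallness of $\tau(u)$ is needed. Part (ii) below contains \eqref{LLconv}.

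\begin{thm}\label{THM2}
There exists $\eps_0=\eps_0(\Omega,\cN)>0$ with the following property. Let $u\in W^{2,2}(\Omega,\cN)$ be weakly intrinsic bi-harmonic, let $v\in\cA(u)$, and assume one of the following:
\begin{enumerate}
\item[(i)] $[q_u]\le\eps_0$ and $[\tau(v)]\le\eps_0$;
\item[(ii)] $[|\nabla u|^2]\le\eps_0$, $[|\nabla v|^2]\le\eps_0$, and $u$ is smooth in $\Omega$ (which is automatic if $m\le4$).
\end{enumerate}
Then
\[
\frac14\int_\Omega|\Delta v-\Delta u|^2\le\frac12\int_\Omega|\tau(v)-\tau(u)|^2\le\int_\Omega|\tau(v)|^2-\int_\Omega|\tau(u)|^2 .
\]
\end{thm}

\begin{cor}\label{COR1}
For $\eps_0=\eps_0(\Omega,\cN)>0$ small enough the following hold.
\begin{enumerate}
\item[(i)] A weakly intrinsic bi-harmonic map $u$ with $[q_u]\le\eps_0$ is the unique minimizer of $I$ in $\cA(u)$. Any other weakly intrinsic bi-harmonic map $v\in\cA(u)$ has $[\tau(v)]>\eps_0$.
\item[(ii)] If $m=4$ and $u_0\in W^{2,2}(\Omega,\cN)$ satisfies $\|q_{u_0}\|_{L^2}\le\eps_0$, then $I$ has exactly one minimizer $u_\infty$ in $\cA(u_0)$, and $u_\infty$ is smooth in $\Omega$.
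\end{enumerate}
\end{cor}

Our last result concerns the flow.

\begin{thm}\label{THM3}
Let $m=4$. There exist $\eps_0,c>0$, depending only on $\Omega$ and $\cN$, such that \eqref{flow} has a unique solution for every $u_0\in W^{2,2}(\Omega,\cN)$ with $\|q_{u_0}\|_{L^2}\le\eps_0$. It belongs to $C^0([0,\infty),W^{2,2})$, and for all $t_2>t_1\ge0$
\begin{equation}\label{flowconv}
\frac18\int_\Omega|\Delta u(t_1)-\Delta u(t_2)|^2\le\int_\Omega|\tau(u(t_1))|^2-\int_\Omega|\tau(u(t_2))|^2 .
\end{equation}
Moreover $\int_\Omega|\Delta u(t)-\Delta u_\infty|^2\le4e^{-ct}\big(I(u_0)-I(u_\infty)\big)$ for all $t\ge0$.
\end{thm}

\begin{rem}
Theorem \ref{THM3} is about weak solutions on Lipschitz domains. We do not discuss their higher regularity.
\end{rem}

As in \cite{HHW,LL}, we combine pointwise bounds for $u$ with Hardy's inequality and with the fact, used in \cite{CM}, that the normal part of $v-u$ is quadratically small. Two further steps remove the hypothesis on $v$. First, Theorem \ref{ereg} shows that $v-u$ has small scaled Dirichlet energy around every point around which $\tau(v)-\tau(u)$ is small at all scales. Second, the remaining points can be covered by balls whose radii satisfy $\sum r_i^{m-4}\le C\int|\tau(v)-\tau(u)|^2$, and this sum bounds the cost of cutting off $v-u$ on these balls.

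Section \ref{s2} contains the proofs of Theorems \ref{THM1} and \ref{THM2} and of Corollary \ref{COR1}, and Section \ref{s3} that of Theorem \ref{THM3}. The $\eps$-regularity results are proved in Appendix \ref{APPA}. The examples are given in Appendix \ref{APPB}.

\section{Energy convexity and uniqueness}\label{s2}

Constants $C$ depend only on $\Omega$ and $\cN$, and $\|\cdot\|_p$ is the $L^p$ norm. Given $u\in W^{2,2}(\Omega,\cN)$ and $v\in\cA(u)$, we set
\[
w=v-u,\qquad f=\tau(v)-\tau(u),\qquad g=|f|+q_u ,
\]
and extend these functions by zero to $\R^m$. Note that $|w|\le C$. We also put
\begin{equation}\label{TG}
\Theta(x,r)=r^{2-m}\int_{B_r(x)}|\nabla w|^2,\qquad G(x,r)=r^{4-m}\int_{B_r(x)}g^2 .
\end{equation}
The quantity to be estimated is
\begin{equation}\label{cross}
\|\tau(v)\|_2^2-\|\tau(u)\|_2^2-\|f\|_2^2=2\int_\Omega\langle\tau(u),f\rangle .
\end{equation}
We use Hardy's inequality in the following form, see \cite[Theorem 1.4.4.4]{Gr}.

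\begin{thm}[Hardy inequality]\label{hardy}
For all $\xi\in W_0^{2,2}(\Omega,\R^n)$,
\[
\|d^{-2}\xi\|_2+\|d^{-1}\nabla\xi\|_2\le C\|\Delta\xi\|_2 .
\]
\end{thm}

By \eqref{tau} we have $|\Delta u|+|\Delta(P(u))|\le Cq_u$, and therefore
\begin{equation}\label{Lbound}
|\cL_u\xi|\le|\Delta\xi|+C\big(|\nabla u||\nabla\xi|+q_u|\xi|\big).
\end{equation}
The next lemma takes the place of the computations in \cite{LL} that are special to spheres.

\begin{lemma}\label{taylor}
For any $u\in W^{2,2}(\Omega,\cN)$ and $v\in\cA(u)$ we have, almost everywhere,
\begin{align}
|f-\Delta w|&\le C\big(|\nabla w|^2+|\nabla u||\nabla w|+|\nabla u|^2|w|\big),\label{t1}\\
|P(u)f-\cL_uw|&\le C\big(|\nabla w|^2+q_u|w|^2\big).\label{t2}
\end{align}
\end{lemma}

\begin{proof}
Since $f-\Delta w=A(u)(\nabla u,\nabla u)-A(v)(\nabla v,\nabla v)$, Taylor's formula gives \eqref{t1} and also $|f-L_uw|\le C(|\nabla w|^2+|\nabla u|^2|w|^2)$. Write $P=P(u)$ and $\nu=w-Pw$. As $PL_uw-\cL_uw=PL_u\nu$, it remains to bound $PL_u\nu$. From $w=\Pi(v)-\Pi(u)$ we get
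\[
\nu=\int_0^1(1-s)A(u+sw)(w,w)\,ds .
\]
Hence $|\nu|\le C|w|^2$ and $|\nabla\nu|\le C(|w||\nabla w|+|w|^2|\nabla u|)$. Applying $\Delta$ to $P\nu=0$ gives $P\Delta\nu=-2\nabla P\cdot\nabla\nu-(\Delta P)\nu$. Thus
\[
|PL_u\nu|\le C\big(|\nabla u||\nabla\nu|+q_u|\nu|\big)\le C\big(|\nabla w|^2+q_u|w|^2\big).\qedhere
\]
\end{proof}

We call $(\psi,\kappa)$ a \emph{cut-off pair} if $\psi:\R^m\to[0,1]$ belongs to $W^{1,1}_{loc}$, $|\nabla\psi|\le\kappa$ a.e., and
\begin{equation}\label{oneside}
\psi(y)\le\psi(x)+\kappa(x)|y-x|\quad\text{for all }x,y\text{ with }\psi(x)>0 .
\end{equation}
Fix a smooth non-increasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. The following construction is in the spirit of Harvey--Polking \cite{HP}.

\begin{lemma}\label{cut}
Let $s\in\{3,4\}$, and let $B_{r_i}(x_i)$ be disjoint balls with $\sum r_i^{m-s}<\infty$. For a suitable dimensional constant $C_m$, the functions
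\[
\psi(x)=\prod_i\Big(1-\chi\Big(\frac{|x-x_i|}{10r_i}\Big)\Big),\qquad \kappa=C_m\sum_ir_i^{-1}\mathbf 1_{B_{10r_i}(x_i)}
\]
form a cut-off pair with $|\nabla^2\psi|\le\kappa^2$ and $\int\kappa^s\le C(m)\sum r_i^{m-s}$. Moreover $\psi=0$ on $\bigcup B_{5r_i}(x_i)$, and $\psi=1$ outside $U=\bigcup B_{10r_i}(x_i)$.
\end{lemma}

\begin{proof}
By disjointness, for each integer $k$ a point lies in at most $22^m$ of the balls $B_{10r_i}(x_i)$ with $2^{k-1}<r_i\le2^k$. Summing a geometric series gives $\kappa\le C\sup_ir_i^{-1}\mathbf 1_{B_{10r_i}(x_i)}$, and the bound for $\int\kappa^s$ follows.

The finite partial products $\psi_j$ satisfy $|\nabla\psi_j|\le\kappa$ and $|\nabla^2\psi_j|\le\kappa^2$. To check \eqref{oneside} for $\psi_j$, discard the factors with $x\notin B_{10r_i}(x_i)$. This does not change the value at $x$ and does not decrease the value at $y$, and the remaining product is $\kappa(x)$-Lipschitz. All three bounds pass to the pointwise limit $\psi$. The last assertion is clear.
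\end{proof}

\begin{lemma}\label{trunc}
There exists $\sigma_1=\sigma_1(\Omega,\cN)>0$ such that the following holds for $0<\sigma\le\sigma_1$. Let $(\psi,\kappa)$ be as in Lemma \ref{cut} with $s=4$; the family of balls may be empty. Suppose that $|\nabla u|\le\sigma/d$, and that $\Theta(x,r)\le\sigma^2$ for all $r>0$ and all $x\in\Omega$ with $\psi(x)>0$. Then $\xi=\psi^2w$ belongs to $W_0^{2,2}(\Omega,\R^n)$ and
\[
\|\Delta\xi\|_2\le\sqrt2\,\|f\|_2+C\|\kappa^2\|_2 .
\]
\end{lemma}

\begin{proof}
Since $\kappa,\nabla w\in L^4$ and $w$ is bounded, the maps $\psi_j^2w$ are bounded in $W_0^{2,2}$. So $\xi\in W^{2,2}_0$. Put
\[
X=\|\Delta\xi\|_2,\quad Y=\|\psi^2|\nabla w|^2\|_2,\quad Z=\|\psi^2\Delta w\|_2,\quad K=\|\kappa^2\|_2 .
\]
These numbers are finite. Lemma \ref{interp} gives $Y\le C\sigma Z+C\sigma^2K$. Also
\[
|\Delta\xi-\psi^2\Delta w|\le C(\kappa\psi|\nabla w|+\kappa^2)\le C(\psi^2|\nabla w|^2+\kappa^2),
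\]
so $X\le(1+C\sigma)Z+CK$. Next multiply \eqref{t1} by $\psi^2$ and use
\[
|\nabla u|\psi^2|\nabla w|\le|\nabla u||\nabla\xi|+2|\nabla u|\psi\kappa|w|\le|\nabla u||\nabla\xi|+|\nabla u|^2|\xi|+C\kappa^2 .
\]
With Theorem \ref{hardy} this yields
\[
Z\le\|f\|_2+CY+C\sigma X+CK\le\|f\|_2+C\sigma Z+CK .
\]
The lemma follows for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Fix $\sigma=\min\{\sigma_0,\sigma_1\}$, with $\sigma_0$ from Theorem \ref{ereg}, and put $\delta=\sigma^5/2$. By Proposition \ref{point} we can choose $\eps_0\le\delta$ so that
\begin{equation}\label{ptw}
q_u\le\sigma^2d^{-2},\qquad|\tau(u)|\le C[\tau(u)]\,d^{-2}.
\end{equation}
By \eqref{Lbound}, Theorem \ref{hardy} and density,
\begin{equation}\label{EL}
\|\cL_u\xi\|_2\le C\|\Delta\xi\|_2\quad\text{and}\quad\int_\Omega\langle\tau(u),\cL_u\xi\rangle=0\qquad\text{for all }\xi\in W_0^{2,2}.
\end{equation}
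In view of \eqref{cross} it suffices to prove
\begin{equation}\label{goal}
\Big|\int_\Omega\langle\tau(u),f\rangle\Big|\le C[\tau(u)]\,\|f\|_2^2,\qquad\|\nabla w\|_2^2\le C\|f\|_2^2,
\end{equation}
and then to decrease $\eps_0$.

\smallskip
\emph{Case 1: $D^{4-m}\|f\|_2^2\ge\delta^2$.} Then $\|\tau(u)\|_2\le D^{(m-4)/2}[\tau(u)]\le\delta^{-1}[\tau(u)]\|f\|_2$, which gives the first inequality in \eqref{goal}. Likewise $\|g\|_2\le2\|f\|_2$, and \eqref{poho} gives $\|\nabla w\|_2^2\le C(\|f\|_2+\|f\|_2^2)\le C\|f\|_2^2$.

\smallskip
\emph{Case 2: $D^{4-m}\|f\|_2^2<\delta^2$.} For $x\in\Omega$ let $\rho(x)$ be the largest $r\in(0,D]$ with $r^{4-m}\int_{B_r(x)}|f|^2\ge\delta^2$, and let $\rho(x)=0$ if there is none. Then $\rho(x)<D$, and $G(x,r)\le(2\delta)^2=\sigma^{10}$ for $\rho(x)<r\le D$. By Theorem \ref{ereg},
\begin{equation}\label{good}
\Theta(x,r)\le\sigma^2\qquad\text{for all }x\in\Omega,\ r>\rho(x).
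\end{equation}
Vitali's lemma gives disjoint balls $B_{r_i}(x_i)$ with $r_i=\rho(x_i)>0$ such that the balls $B_{5r_i}(x_i)$ cover $\{\rho>0\}$. By disjointness,
\begin{equation}\label{content}
\sum_ir_i^{m-4}\le\delta^{-2}\|f\|_2^2 .
\end{equation}
Let $\psi,\kappa,U$ be given by Lemma \ref{cut}, and let $\xi=\psi^2w$. If $x\in\Omega$ and $\psi(x)>0$, then $\rho(x)=0$. So Lemma \ref{trunc} applies, and with \eqref{content} it gives
\begin{equation}\label{xi}
\|\Delta\xi\|_2\le C\|f\|_2 .
\end{equation}
Using the definition of $[\tau(u)]$ with the radii $\min\{10r_i,D\}\in[r_i,10r_i]$, we also get
\begin{equation}\label{tauU}
\int_{U\cap\Omega}|\tau(u)|^2\le C[\tau(u)]^2\sum_ir_i^{m-4}\le C[\tau(u)]^2\|f\|_2^2 .
\end{equation}

Since $\tau(u)$ is tangent, \eqref{EL} gives
\[
\int_\Omega\langle\tau(u),f\rangle=\Big(\int_{\Omega\cap U}+\int_{\Omega\setminus U}\Big)\langle\tau(u),P(u)f-\cL_u\xi\rangle=\mathrm{I}+\mathrm{II}.
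\]
By \eqref{tauU}, \eqref{EL} and \eqref{xi},
\[
|\mathrm I|\le C[\tau(u)]\|f\|_2\big(\|f\|_2+\|\cL_u\xi\|_2\big)\le C[\tau(u)]\|f\|_2^2 .
\]
On $\Omega\setminus U$ we have $\xi=w$, so the first and second derivatives of $\xi$ and $w$ agree a.e.\ on this set. By \eqref{t2}, \eqref{ptw}, Theorem \ref{hardy} and \eqref{xi},
\[
|\mathrm{II}|\le C[\tau(u)]\int_\Omega\big(d^{-2}|\nabla\xi|^2+d^{-4}|\xi|^2\big)\le C[\tau(u)]\|f\|_2^2 .
\]
This proves the first inequality in \eqref{goal}. Finally, by \eqref{good}, \eqref{content} and \eqref{xi},
\[
\|\nabla w\|_2^2\le\|\nabla\xi\|_2^2+\sigma^2\sum_i(10r_i)^{m-2}\le C\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
By Corollary \ref{coerc} and Proposition \ref{point}, case (i) follows from case (ii) after decreasing $\eps_0$. Assume (ii) and let $0<\sigma\le\min\{\sigma_1,1\}$. If $\eps_0$ is small, then $q_u\le\sigma^2d^{-2}$ by Proposition \ref{point}, so \eqref{EL} holds. By H\"older's inequality, $\Theta(x,r)\le C\eps_0\le\sigma^2$ for all $x\in\Omega$ and $r>0$. Lemma \ref{trunc} with $\psi=1$ and $\kappa=0$ gives $\|\Delta w\|_2^2\le2\|f\|_2^2$. By \eqref{EL}, \eqref{t2} and Theorem \ref{hardy},
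\[
\Big|\int_\Omega\langle\tau(u),f\rangle\Big|=\Big|\int_\Omega\langle\tau(u),P(u)f-\cL_uw\rangle\Big|\le C\sigma^2\|\Delta w\|_2^2\le\frac14\|f\|_2^2
\]
if $\sigma$ is small. Now use \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR1}]
(i) The first assertion follows from \eqref{conv}. If $v\in\cA(u)$ is weakly intrinsic bi-harmonic and $[\tau(v)]\le\eps_0$, then $[q_v]$ is small by Corollary \ref{coerc}. So Theorem \ref{THM1} applies to $v$ as well, and $v=u$.

(ii) Let
\begin{equation}\label{K}
\cK=\{v\in\cA(u_0):I(v)\le I(u_0)\}.
\end{equation}
By Corollary \ref{coerc}, $\sup_{v\in\cK}\|q_v\|_2$ is as small as we wish if $\eps_0$ is small. Since $|\Delta v|\le Cq_v$, the set $\cK$ is bounded in $W^{2,2}$. If $v_j\rightharpoonup v$ in $W^{2,2}$, then $P(v_j)\Delta v_j\rightharpoonup P(v)\Delta v$ in $L^2$. So $I$ is weakly lower semicontinuous and $\cK$ is weakly compact. Hence a minimizer exists. It is unique by Theorem \ref{THM1} and smooth by Theorem \ref{known}(a).
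\end{proof}

\section{Long time existence and exponential convergence}\label{s3}

In this section $m=4$ and $\cK$ is the set \eqref{K}. Let $\eta>0$ be a small constant, depending only on $\Omega$ and $\cN$. By Corollary \ref{coerc} we may choose $\eps_0$ so that $\|q_v\|_2\le\eta^2$ for all $v\in\cK$. We first prove an energy convexity at maps which need not be critical.

\begin{prop}\label{p1}
If $u,v\in\cK$, $w=v-u$, and $u$ has gradient $b$, then
\begin{equation}\label{star}
I(v)-I(u)\ge\int_\Omega\langle b,w\rangle+\frac14\|\Delta w\|_2^2-C\|b\|_2^2\|w\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Define $\ell\in(0,\infty]$ by $\ell^{-2}=\|b\|_2/\eta$. For $x\in\Omega$ let $r=\frac14\min\{d(x),\ell\}$ and $B=B_r(x)$. By \eqref{hess}, $\|\nabla^2u\|_{L^2(B_{2r}(x))}\le C\eta$. Since $r^2\|b\|_2\le\eta$, Theorem \ref{known}(b) gives, after scaling, $\|q_u\|_{L^4(B)}\le C\eta/r$. By the inequalities of H\"older and Sobolev, every $\xi\in W_0^{2,2}$ satisfies
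\[
\int_Bq_u^2|\xi|^2\le C\eta^2\int_B\big(r^{-2}|\nabla\xi|^2+r^{-4}|\xi|^2\big).
\]
On $B$ we have $r^{-1}\le C(d^{-1}+\ell^{-1})$. We sum over a Besicovitch cover of $\Omega$ by such balls. Theorem \ref{hardy} and the bound $\ell^{-2}\|\nabla\xi\|_2^2\le\|\Delta\xi\|_2^2+\ell^{-4}\|\xi\|_2^2$ then give
\begin{equation}\label{mult}
\|q_u\xi\|_2^2\le C\eta^2\|\Delta\xi\|_2^2+C\|b\|_2^2\|\xi\|_2^2 .
\end{equation}
Also $\|\nabla\xi\|_4\le C\|\Delta\xi\|_2$. So $\cL_u:W_0^{2,2}\to L^2$ is bounded by \eqref{Lbound}, and by density $\int\langle\tau(u),\cL_uw\rangle=\int\langle b,w\rangle$. Since $\|\nabla u\|_4,\|\nabla v\|_4\le\eta$ and $\|\tau(u)\|_2\le\eta^2$, Lemma \ref{taylor} and \eqref{mult} yield
\[
\|f-\Delta w\|_2^2+\Big|\int_\Omega\langle\tau(u),f\rangle-\int_\Omega\langle b,w\rangle\Big|\le C\eta^2\|\Delta w\|_2^2+C\|b\|_2^2\|w\|_2^2 .
\]
Finally, $I(v)-I(u)=\int\langle\tau(u),f\rangle+\frac12\|f\|_2^2$ and $\|f\|_2^2\ge\frac34\|\Delta w\|_2^2-3\|f-\Delta w\|_2^2$. This gives \eqref{star} for small $\eta$.
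\end{proof}

Inequalities of the type \eqref{star} underlie the theory of non-convex gradient flows of Degiovanni--Marino--Tosques \cite{DMT}. We give the argument directly.

\begin{proof}[Proof of Theorem \ref{THM3}]
\emph{Existence.} Given $h>0$, let $u_k$ minimize $I(v)+\frac1{2h}\|v-u_{k-1}\|_2^2$ over $\cA(u_0)$, for $k=1,2,\dots$. Comparison with $u_{k-1}$ shows that it suffices to minimize over the weakly compact set $\cK$, so $u_k\in\cK$ exists. It has gradient $b_k=-P(u_k)(u_k-u_{k-1})/h$. Put $u^h=u_k$ and $b^h=b_k$ on $((k-1)h,kh]$, and let $\hat u^h$ be the piecewise affine interpolation of the $u_k$. Then
\[
\int_0^\infty\|b^h\|_2^2\,dt\le\int_0^\infty\|\hat u^h_t\|_2^2\,dt\le2I(u_0)\le\eps_0^2 .
\]
Since $\cK$ is compact in $L^2$, along a sequence $h\to0$ both $u^h$ and $\hat u^h$ converge in $L^2$, locally uniformly in $t$, to a curve $u:[0,\infty)\to\cK$. It satisfies $u(0)=u_0$ and $\int_0^\infty\|u_t\|_2^2\le\eps_0^2$. Moreover $b^h\rightharpoonup-P(u)u_t=-u_t$ in $L^2(\Omega\times(0,\infty))$.

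Apply \eqref{star} at $u^h(t)$ with $v=u(t)$ and integrate. For each $T$ we get
\[
\frac14\int_0^T\|\Delta(u-u^h)\|_2^2\,dt\le\int_0^T\big(I(u)-I(u^h)\big)\,dt+o(1).
\]
By lower semicontinuity and Fatou's lemma, the upper limit of the right side is at most $0$. So $u^h\to u$ in $L^2((0,T),W^{2,2})$. For fixed $\xi\in C_c^\infty$, the function $v\mapsto\int\langle\tau(v),\cL_v\xi\rangle$ is bounded on $\cK$ and continuous for the strong $W^{2,2}$ topology. We can therefore pass to the limit, and $u$ solves \eqref{flow}.

\smallskip
\emph{Uniqueness.} Let $u$ and $v$ be curves in $\cK$ of class $W^{1,2}_{loc}([0,\infty),L^2)$ which have gradients $-u_t$ and $-v_t$ for a.e.\ $t$. Adding \eqref{star} for the pairs $(u,v)$ and $(v,u)$ gives
\begin{equation}\label{gron}
\frac d{dt}\|v-u\|_2^2\le C\big(\|u_t\|_2^2+\|v_t\|_2^2\big)\|v-u\|_2^2 .
\end{equation}
Uniqueness follows from Gronwall's lemma.

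\smallskip
\emph{Energy identity.} Call $t>0$ regular if $u$ is differentiable in $L^2$ at $t$ and $u(t)$ has gradient $-u_t(t)$. Almost every $t$ is regular. Apply \eqref{gron} to $v=u(\cdot+h)$, divide by $h^2$, and let $h\to0$. For regular $s<t$ we obtain
\begin{equation}\label{speed}
\|u_t(t)\|_2\le e^{C\eps_0^2}\|u_t(s)\|_2\le2\|u_t(s)\|_2 .
\end{equation}
So $\|u_t\|_2$ is bounded on the regular times in $[t_0,\infty)$, for each $t_0>0$. Using \eqref{star} in both directions, we get for regular $s,t\ge t_0$
\[
\|\Delta(u(t)-u(s))\|_2^2+|I(u(t))-I(u(s))|\le C_0|t-s|,
\]
where $C_0$ depends on $u$ and $t_0$. The bound for the first term extends to all $s,t\ge t_0$ by weak lower semicontinuity. Hence $u$ is continuous in $W^{2,2}$ and $I(u(t))$ is locally Lipschitz for $t>0$. The function $I(u(t))$ is also continuous at $t=0$, being lower semicontinuous and at most $I(u_0)$. At a regular $t$, \eqref{star} gives $I(u(t+h))-I(u(t))\ge-h\|u_t(t)\|_2^2-o(|h|)$ for both signs of $h$. Therefore
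\begin{equation}\label{ident}
J:=I(u(t_1))-I(u(t_2))=\int_{t_1}^{t_2}\|u_t\|_2^2\,dt\qquad\text{for all }t_2>t_1\ge0 .
\end{equation}

\smallskip
\emph{Convexity.} Let $t_2$ be regular and $w=u(t_1)-u(t_2)$. By \eqref{speed} and \eqref{ident}, $\|u_t(t_2)\|_2\|w\|_2\le2J$. Since $J\le\eps_0^2$, \eqref{star} at $u(t_2)$ gives
\[
\tfrac14\|\Delta w\|_2^2\le J+2J+4CJ^2\le4J .
\]
This is \eqref{flowconv}. It extends to all $t_2$ by continuity, and it shows that $u$ is continuous in $W^{2,2}$ at $t=0$.

\smallskip
\emph{Convergence.} Apply \eqref{star} at $u(t)$ with $v=u_\infty$. Since $\|w\|_2\le C\min\{1,\|\Delta w\|_2\}$, we get $I(u(t))-I(u_\infty)\le C\|u_t(t)\|_2^2$ for a.e.\ $t$. By \eqref{ident},
\[
I(u(t))-I(u_\infty)\le e^{-ct}\big(I(u_0)-I(u_\infty)\big).
\]
By \eqref{star} at $u_\infty$, where $b=0$, the left side is at least $\frac14\|\Delta(u(t)-u_\infty)\|_2^2$.
\end{proof}

\appendix

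\section{$\eps$-regularity}\label{APPA}

In this appendix the constants do not depend on $\Omega$.

\subsection{Bi-harmonic maps}
We quote two known results. Part (a) is due to Wang \cite{W1} for $m=4$. For $m\ge5$ see \cite{W2,S}, and \cite[Theorem 1.4 and Corollary 1.5]{GWX} for a formulation under the Morrey hypothesis alone. Part (b) is \cite[Theorem 2.3]{LaR}, applied to the equation in the form given in \cite[Proposition A.1]{LL}.

\begin{thm}\label{known}
There exist $\eps,C>0$ such that the following hold for $u\in W^{2,2}(B_1,\cN)$.
\begin{enumerate}
\item[(a)] Let $u$ be weakly intrinsic bi-harmonic. Suppose that $m=4$, or that $m\ge5$ and $r^{4-m}\int_{B_r(x)\cap B_1}(|\nabla^2u|^2+|\nabla u|^4)\le\eps$ for all $x\in B_1$ and $0<r\le2$. Then $u$ is smooth in $B_{1/2}$.
\item[(b)] If $m=4$, $u$ has gradient $b$, and $E=\|\nabla^2u\|_2+\|\nabla u\|_4\le\eps$, then
\[
\|\nabla^2u\|_{L^4(B_{1/2})}+\|\nabla u\|_{L^8(B_{1/2})}\le C(E+\|b\|_2).
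\]
\end{enumerate}
\end{thm}

Smoothness for $m=3$ follows from the case $m=4$ by adding a dummy variable. We also recall the interior estimate
\begin{equation}\label{hess}
\int_{B_r}|\nabla^2u|^2\le C\int_{B_{2r}}\big(|\Delta u|^2+r^{-2}|\nabla u|^2\big).
\end{equation}

\begin{prop}\label{point}
For every $\sigma>0$ there exists $\eps>0$ such that the following holds for weakly intrinsic bi-harmonic maps $u\in W^{2,2}(\Omega,\cN)$. If $[q_u]\le\eps$, then $u$ is smooth in $\Omega$. If $u$ is smooth in $\Omega$ and $[|\nabla u|^2]\le\eps$, then
\[
q_u\le\sigma^2d^{-2},\qquad|\tau(u)|\le C[\tau(u)]\,d^{-2}.
\]
\end{prop}

\begin{proof}
The first assertion follows from \eqref{hess} and Theorem \ref{known}(a). For the second, write $\tau=\tau(u)$ and $q=q_u$. Equation \eqref{jiang} controls the tangential part of $\Delta\tau$, and applying $\Delta$ to $\tau=P(u)\tau$ controls the normal part. Together they give
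\[
|\Delta\tau|\le C(|\nabla u||\nabla\tau|+q|\tau|).
\]

Suppose first that a ball contained in $\Omega$ has been rescaled to $B_1$, and that $q\le4$ there. Linear elliptic estimates give
\begin{equation}\label{lin}
\|\tau\|_{C^1(B_{1/2})}\le C\|\tau\|_{L^2(B_1)}\le C,\qquad\|\nabla u\|_{C^{1/2}(B_{1/2})}\le C .
\end{equation}
With $\zeta=\chi(2|\cdot|)$ we have $\int\zeta|\tau|^2=-\int\langle\nabla(\zeta\tau),\nabla u\rangle\le C\eps^{1/2}$. So $q$ is bounded in $C^{1/2}(B_{1/4})$ and small in $L^2(B_{1/4})$. Hence
\begin{equation}\label{q0}
q(0)\le\beta(\eps),\qquad\text{where }\beta(\eps)\to0\text{ as }\eps\to0 .
\end{equation}

Now let $x\in\Omega$, $R=d(x)/2$ and $s(y)=R-|y-x|$. Let $y_0$ maximize $s^2q$ on $\overline{B_R(x)}$. If the maximum is at least $4$, then $r=q(y_0)^{-1/2}\le s(y_0)/2$, and $r^2q\le4$ on $B_r(y_0)$. After rescaling this ball we have $q(0)=1$, which contradicts \eqref{q0} for small $\eps$. So $(R/2)^2q\le4$ on $B_{R/2}(x)$. Applying \eqref{q0} and \eqref{lin} on this ball gives the two estimates.
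\end{proof}

\subsection{The difference of two maps}
From now on $u\in W^{2,2}(\Omega,\cN)$ and $v\in\cA(u)$ are arbitrary. Neither is assumed to solve an equation. We use the notation $w,f,g,\Theta,G$ of Section \ref{s2}. By \eqref{t1},
\begin{equation}\label{quad}
|\Delta w|\le C(|\nabla w|^2+g)\quad\text{in }\R^m .
\end{equation}

\begin{thm}\label{ereg}
There exists $\sigma_0=\sigma_0(m,\cN)\in(0,1)$ with the following property. Let $0<\sigma\le\sigma_0$, $x\in\Omega$ and $0\le\rho<D$. If $G(x,r)\le\sigma^{10}$ for all $r\in(\rho,D]$, then $\Theta(x,r)\le\sigma^2$ for all $r>\rho$. Moreover, without any smallness assumption,
\begin{equation}\label{poho}
\Theta(x,D)\le C\big(G(x,D)^{1/2}+G(x,D)\big)\qquad\text{for }x\in\Omega .
\end{equation}
\end{thm}

The proof uses a monotonicity formula for the Dirichlet energy in which the tension field is an error term, together with an interpolation inequality. For such arguments applied to a single map, compare Moser \cite{M1,M2}. The next lemma is a weighted variant of the Morrey interpolation inequality \cite[Proposition 3.2]{S}, and we prove it by Hedberg's method \cite{He}.

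\begin{lemma}\label{interp}
Let $p\in\{\frac32,2\}$, and let $(\psi,\kappa)$ be a cut-off pair with $\kappa\in L^{2p}(\R^m)$. Suppose that
\[
r^{2-m}\int_{B_r(x)\cap\{\psi>0\}}|\nabla w|^2\le\sigma^2\quad\text{for all }r>0\text{ and all }x\in\Omega\text{ with }\psi(x)>0 .
\]
Then
\begin{equation}\label{GN}
\|\psi^2|\nabla w|^2\|_p\le C\sigma\|\psi^2\Delta w\|_p+C\sigma^2\|\kappa^2\|_p .
\end{equation}
If $\sigma$ is small, depending on $m$ and $\cN$, then also
\begin{equation}\label{GN2}
\|\psi^2|\nabla w|^2\|_p\le C\sigma\|\psi^2g\|_p+C\sigma^2\|\kappa^2\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The field $W=\psi^2\nabla w$ has compact support and belongs to $W^{1,p}(\R^m)$. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla W|$. By Poincar\'e's inequality on the balls $B_{2^{-k}r}(x)$ and by \eqref{oneside}, for a.e.\ $x\in\Omega$ with $\psi(x)>0$ and all $r>0$,
\[
|W(x)|\le CrM(x)+Cr^{-m}\int_{B_r(x)}|W|\le CrM(x)+C\big(\psi(x)^2+\kappa(x)^2r^2\big)\frac\sigma r .
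\]
Minimizing in $r$ gives $|W|^2\le C\sigma\psi^2(M+\sigma\kappa^2)$. Hence $\psi^2|\nabla w|^2\le C\sigma(M+\sigma\kappa^2)$ a.e.\ in $\R^m$. The maximal theorem and the Calder\'on--Zygmund inequality give
\[
\|M\|_p\le C\big(\|\operatorname{div}W\|_p+\|\operatorname{curl}W\|_p\big)\le C\|\psi^2\Delta w\|_p+C\|\psi^2|\nabla w|^2\|_p^{1/2}\|\kappa^2\|_p^{1/2}.
\]
The left side of \eqref{GN} is finite, so Young's inequality yields \eqref{GN}. Inserting \eqref{quad} and absorbing gives \eqref{GN2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ereg}]
\emph{Step 1: the stress tensors.} The tensor $T_{ij}(v)=|\nabla v|^2\delta_{ij}-2\langle\partial_iv,\partial_jv\rangle$ satisfies $\partial_iT_{ij}(v)=-2\langle\tau(v),\partial_jv\rangle$ in $\Omega$, and likewise for $u$. Write $T(v)-T(u)=T(w)+S$. Each entry of this difference is a sum of products of a $W^{1,2}$ function and a $W_0^{1,2}$ function. So its extension by zero belongs to $W^{1,1}(\R^m)$, and
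\begin{equation}\label{div}
\operatorname{div}(T(w)+S)=F\ \text{ in }\R^m,\qquad F_j=-2\langle\tau(v),\partial_jw\rangle-2\langle f,\partial_ju\rangle ,
\end{equation}
with $F=0$ outside $\Omega$. We have $|S|\le Cg^{1/2}|\nabla w|$ and $|F|\le C(g|\nabla w|+g^{3/2})$. By H\"older's inequality, for any ball $B_r(x)\subset\R^m$,
\begin{equation}\label{err}
r^{2-m}\int_{B_r(x)}\big(|S|+r|F|\big)\le C\Big(\big(G^{1/4}+G^{1/2}\big)\Theta^{1/2}+G^{3/4}\Big)(x,r).
\end{equation}
For $x\in\Omega$, test \eqref{div} with the vector field $y\mapsto y-x$. Since $\operatorname{tr}T(w)=(m-2)|\nabla w|^2$ and $m\ge3$, the number $\Theta(x,D)$ is bounded by the right side of \eqref{err} with $r=D$. Young's inequality gives \eqref{poho}.

\smallskip
\emph{Step 2: almost monotonicity.} Let $x\in\R^m$ and $\gamma,s_0\in(0,1)$. We claim that if $G(x,s)\le\gamma s$ for all $s\in[s_0,1]$, then
\begin{equation}\label{mono}
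\Theta^*:=\sup_{s_0\le s\le1}\Theta(x,s)\le C\Theta(x,1)+C\gamma^{1/4}.
\end{equation}
Take $x=0$, and put $\Phi(s)=s^{2-m}\int\chi(|y|/s)|\nabla w|^2\,dy$ and $V(y)=\chi(|y|/s)y$. A direct computation gives
\[
s\Phi'(s)=-s^{2-m}\int T_{ij}(w)\partial_iV_j-2s^{2-m}\int\chi'\Big(\frac{|y|}s\Big)\frac{|y|}s\Big|\frac{y}{|y|}\cdot\nabla w\Big|^2 .
\]
Since $\chi'\le0$, \eqref{div} and \eqref{err} imply $s\Phi'(s)\ge-C(\gamma s)^{1/4}(\sqrt{\Theta^*}+1)$ on $[s_0,1]$. We integrate this inequality. We have $\Phi(1)\le\Theta(0,1)$, and $\Theta(0,s)\le2^{m-2}\Phi(2s)$ for $s\le\frac12$, and $\Theta(0,s)\le2^{m-2}\Theta(0,1)$ for $\frac12\le s\le1$. Hence $\Theta^*\le C\Theta(0,1)+C\gamma^{1/4}(\sqrt{\Theta^*}+1)$, and \eqref{mono} follows.

\smallskip
\emph{Step 3: passing to a smaller scale.} We show that there is $\theta=\theta(m,\cN)\in(0,\frac14)$ such that, for all small $\sigma$,
\begin{equation}\label{step}
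\Theta(x,r)\le\sigma^2\ \text{ and }\ G(x,r)\le\sigma^{10}\quad\Longrightarrow\quad\Theta(x,\theta r)\le\sigma^2 .
\end{equation}
By scaling we may take $B_r(x)=B_2$, so that $\int_{B_2}g^2\le C\sigma^{10}$. For $y\in B_1$ let $s(y)$ be the largest $s\in(0,1]$ with $G(y,s)\ge\sigma^8s$, and let $s(y)=0$ if there is none. Choose disjoint balls $B_{r_i}(y_i)$ with $r_i=s(y_i)>0$ such that the balls $B_{5r_i}(y_i)$ cover $\{s>0\}$. Then
\[
\sum_ir_i^{m-3}\le\sigma^{-8}\int_{B_2}g^2\le C\sigma^2 .
\]
For small $\sigma$ this forces $r_i<\frac1{10}$; if $m=3$, it forces the family to be empty. By \eqref{mono} with $\gamma=\sigma^8$,
\begin{equation}\label{allscales}
\Theta(y,s)\le C\sigma^2\qquad\text{for }y\in B_1,\ s(y)<s\le1 .
\end{equation}
Let $\psi_0,\kappa_0,U$ be given by Lemma \ref{cut} for these balls, with exponent $3$. By \eqref{allscales},
\begin{equation}\label{badenergy}
\int_U|\nabla w|^2\le C\sigma^2\sum_ir_i^{m-2}\le C\sigma^4 .
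\end{equation}
The functions $\psi=\chi(|\cdot|)\psi_0$ and $\kappa=\kappa_0+C\mathbf 1_{B_1}$ form a cut-off pair with $\|\kappa\|_3\le C$. The set $\{\psi>0\}$ is contained in $\{y\in B_1:s(y)=0\}$. So by \eqref{allscales} the hypothesis of Lemma \ref{interp} holds with $C\sigma$ in place of $\sigma$; for radii larger than $1$ use $\int_{B_1}|\nabla w|^2\le C\sigma^2$. Now \eqref{GN2} with $p=\frac32$ gives
\begin{equation}\label{L3}
\|\nabla w\|_{L^3(B_{1/2}\setminus U)}\le C\sigma .
\end{equation}

Let $h$ be harmonic in $B_1$ with $h=w$ on $\partial B_1$. Then $\sup_{B_{1/2}}|\nabla h|\le C\sigma$. By the gradient bound for the Green function of the ball and \eqref{quad},
\[
\|\nabla(w-h)\|_{L^1(B_1)}\le C\|\Delta w\|_{L^1(B_1)}\le C\sigma^2 .
\]
Together with \eqref{L3} and the inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/4}\|\cdot\|_3^{3/4}$, this gives $\int_{B_{1/2}\setminus U}|\nabla(w-h)|^2\le C\sigma^{5/2}$. Using \eqref{badenergy}, we conclude that
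\[
\Theta(0,2\theta)\le C\sigma^2\big(\theta^2+\theta^{2-m}\sigma^{1/2}\big).
\]
Choosing first $\theta$ and then $\sigma_0$ small proves \eqref{step}.

\smallskip
\emph{Step 4: iteration.} For $r\ge\theta D$, \eqref{poho} gives $\Theta(x,r)\le C\theta^{2-m}\sigma^5\le\sigma^2$ if $\sigma_0$ is small. For $\rho<r<\theta D$, choose $k$ with $\theta^{-k}r\in[\theta D,D)$ and apply \eqref{step} $k$ times.
\end{proof}

As a consequence, the tension field alone controls $v$ below a fixed level.

\begin{cor}\label{coerc}
For every $\eta>0$ there exists $\eps=\eps(\eta,m,\cN)>0$ such that if $u\in W^{2,2}(\Omega,\cN)$, $v\in\cA(u)$, $[q_u]\le\eps$ and $[\tau(v)]\le\eps$, then $[q_v]\le\eta$.
\end{cor}

\begin{proof}
Let $3\eps=\sigma^5$ with $\sigma$ small. Then $[g]\le\sigma^5$, so $\Theta\le\sigma^2$ on $\Omega\times(0,\infty)$ by Theorem \ref{ereg}. Given $x\in\Omega$ and $r\le D$, apply \eqref{GN2} with $p=2$, $\psi=\chi(|\cdot-x|/2r)$ and $\kappa=Cr^{-1}\mathbf 1_{B_{2r}(x)}$. This gives $[|\nabla w|^2]\le C\sigma^2$, and hence $[q_v]\le C\sigma^2$.
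\end{proof}

\section{Examples and open questions}\label{APPB}

We prove the assertions of Remark \ref{optimal}. Regard $\mathbf S^2$ as $\mathbf C\cup\{\infty\}$ with the metric $(1+|Z|^2/4)^{-2}|dZ|^2$. Then $\Gamma(s)=2\tan(s/2)$ is a unit speed geodesic. If $h$ is a real function, then $|\tau(\Gamma\circ h)|=|\Delta h|$, and by \eqref{jiang} the map $\Gamma\circ h$ is intrinsic bi-harmonic when $\Delta^2h=0$. A M\"obius map of $\omega=\omega_1+i\omega_2$ is smooth and harmonic as a map into $\mathbf S^2$, and its Dirichlet integral over the plane is $8\pi$. We write $\tau_\omega$ for the tension field in the variable $\omega$, and $\mathbf D$ for the unit disk.

\subsection*{(a) No stronger distance}
On the ball of radius $4$ write $x=(y,z)\in\R^{m-1}\times\R$ and $\omega=z+i(|y|-2)$. Let $u=0$ and $v_\lambda=\lambda\chi(|\omega|)/\omega\in\cA(u)$. Then
\[
\tau(v_\lambda)=\tau_\omega(v_\lambda)+\frac{m-2}{|y|}\,\partial_{\omega_2}v_\lambda .
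\]
The map $v_\lambda$ is M\"obius for $|\omega|\le\frac12$ and is $O(\lambda)$ in $C^2$ elsewhere. So $I(v_\lambda)$ stays bounded as $\lambda\to0$. On the other hand $\int|\nabla v_\lambda|^p\ge c\lambda^{2-p}\to\infty$ for $p>2$.

\subsection*{(b) The gradient term is needed}
Fix $0\ne\phi\in C_c^\infty(\Omega)$, and take $u=\Gamma(\Lambda x_1)$ and $v=\Gamma(\Lambda x_1+\phi)$. Then $\tau(u)=0$ and $I(v)$ does not depend on $\Lambda$, while $\int|\nabla v-\nabla u|^2\to\infty$ as $\Lambda\to\infty$.

\subsection*{(c) Dimension two}
Let $k$ be a smooth real function on $\overline{\mathbf D}$ with $\Delta^2k=0$ and $\nabla\Delta k(0)\neq0$. We claim that there is a smooth function $\tilde k:\overline{\mathbf D}\setminus\{0\}\to\mathbf C$, equal to $k$ near $\partial\mathbf D$ and to $k(0)+\lambda/\omega$ on some punctured disk $0<|\omega|\le2r_0$, such that
\[
\mu:=\int_{\mathbf D}|\Delta k|^2-\int_{\mathbf D\setminus\{0\}}|\Delta\tilde k|^2>0 .
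\]
Indeed, let $\phi=\chi(2|\omega|)/\omega$. Since $\Delta(1/\omega)=4\pi\partial_\omega\delta_0$ and $\Delta k$ is harmonic,
\[
\int_{\mathbf D\setminus\{0\}}\Delta k\,\Delta\phi=4\pi\,\partial_\omega\Delta k(0)\ne0 .
\]
So $\int_{\mathbf D\setminus\{0\}}|\Delta(k+\lambda\phi)|^2<\int_{\mathbf D}|\Delta k|^2$ for a suitable small $\lambda\in\mathbf C$. By a logarithmic cut-off, $k$ is a $W^{2,2}$ limit of smooth functions $k_j$ which equal $k(0)$ near $0$ and $k$ near $\partial\mathbf D$. Take $\tilde k=k_j+\lambda\phi$ with $j$ large.

Now consider maps $u_a=a(k+e_a)$, where $e_a\to0$ in $C^2(\overline{\mathbf D})$ as $a\to0$. Put
\begin{equation}\label{va}
v_a=a\big(\tilde k+(1-\chi(|\omega|/2r_0))\,e_a\big).
\end{equation}
Then $v_a=u_a$ near $\partial\mathbf D$, $v_a$ is M\"obius on $\{|\omega|\le r_0\}$, and $v_a/a\to\tilde k$ in $C^2$ on $\{r_0\le|\omega|\le1\}$. Hence
\[
a^{-2}\int_{\mathbf D}\big(|\tau_\omega(u_a)|^2-|\tau_\omega(v_a)|^2\big)\to\mu>0 .
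\]
The choice $k=\omega_1^3$ and $u_a=\Gamma(ak)$ proves (c).

\subsection*{(d) The tension term is needed}
On $B_1\subset\R^3\times\R$ write $x=(y,z)$ and $\zeta=z+i|y|$. For small $t>0$ and a constant $\Lambda>0$ to be chosen, let
\[
H_t=\frac{tz}{|\zeta^2+(1+t)^2|^2},\qquad h_t=\Lambda(1-|x|^2)H_t,\qquad u^t=\Gamma\circ h_t .
\]
The denominator is a polynomial in $x$ with no zero in $\overline{B_1}$. Since $|y|H_t=-\frac t2\operatorname{Im}(\zeta^2+(1+t)^2)^{-1}$ is harmonic in $\zeta$, the function $H_t$ is harmonic in $B_1$. So $\Delta^2h_t=0$, and $u^t$ is intrinsic bi-harmonic. Put $\varrho=|\zeta-i(1+t)|\ge t+1-|x|$. Then $|H_t|\le t/\varrho$ and $|\nabla H_t|\le Ct/\varrho^2$, so $|\nabla h_t|\le C\Lambda t/\varrho$. Therefore
\[
\int_{B_1}|\nabla u^t|^4\le C\Lambda^4t^2\to0\qquad\text{as }t\to0 .
\]

Consider the tube $T_t=\{\zeta=i(1-2t)+t\omega:\ |\omega|\le1\}\subset B_1$. On it $u^t=a(k+e_a)$ with $a=\Lambda t$, $e_a\to0$ in $C^2(\overline{\mathbf D})$, and
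\[
k(\omega)=\frac{\omega_1(2-\omega_2)}{2|\omega-3i|^2},\qquad\Delta k=\operatorname{Re}\frac{i}{(\omega-3i)^2}.
\]
This $k$ satisfies the assumptions made in (c). Define $v^t\in\cA(u^t)$ by \eqref{va} on $T_t$ and by $u^t$ elsewhere. For any map $v$ depending only on $\omega$,
\[
\int_{T_t}|\tau(v)|^2\,dx=4\pi\int_{\mathbf D}\Big|\frac{|y|}t\,\tau_\omega(v)+2\,\partial_{\omega_2}v\Big|^2d\omega .
\]
For $v=v^t$, the disk $\{|\omega|\le r_0\}$ contributes at most $64\pi^2$, and the contribution of the rest tends to $4\pi\Lambda^2\int_{\mathbf D\setminus\{0\}}|\Delta\tilde k|^2$. For $v=u^t$ the integral tends to $4\pi\Lambda^2\int_{\mathbf D}|\Delta k|^2$. Thus
\[
\limsup_{t\to0}\int_{B_1}\big(|\tau(v^t)|^2-|\tau(u^t)|^2\big)\le64\pi^2-4\pi\mu\Lambda^2,
\]
which is negative for large $\Lambda$. This proves (d). By Theorem \ref{THM2}(ii), these maps $u^t$ are nevertheless strict local minimizers in $W^{2,2}$ for small $t$.

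\subsection*{Open questions}
We have proved Corollary \ref{COR1}(ii) and Theorem \ref{THM3} only in dimension four. For $m\ge5$, we do not know whether smallness of $[q_{u_0}]$ implies that $\cA(u_0)$ contains a map satisfying the hypotheses of Theorem \ref{THM1}, nor whether such smallness is preserved by the flow.

\end{document}
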